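\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\eps{\varepsilon}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\def\loc{{\rm loc}}
\def\Id{{\rm Id}}
\def\dv{{\rm div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}

\begin{document}
\title{\bf Necessary and sufficient conditions for the Harnack inequality for degenerate elliptic operators of shear type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when non-negative solutions of $\Delta_yu+\beta u_x+\gamma u=0$, with $(x,y)\in\R\times\R^{N-1}$ and $\gamma$ bounded, satisfy an interior Harnack inequality. The coefficient $\beta$ need only be bounded, measurable in $y$, and Lipschitz in $x$. For $N=2$ the condition is that each $\beta(x,\cdot)$ changes sign and vanishes on no interval. For $N\ge3$ it also involves a small-ball estimate for the integral of $\beta$ along Brownian paths. When $\Delta_y$ is replaced by a divergence form operator with measurable coefficients depending on all variables, we prove the inequality for Lipschitz $\beta$ under an integrability condition on $\log|\beta|$, whose exponent cannot be lowered when $N\ge3$.
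\end{abstract}

\section{Introduction}

We characterize the coefficients $\beta$ for which the equation
\be\label{eq}
\Delta_yu+\beta(x,y)u_x+\gamma(x,y)u=0
\ee
obeys Harnack's inequality in a cylinder $Q=(a,b)\times D$, where $D\subseteq\R^{N-1}$ is open and connected and $\gamma$ is bounded and measurable. Our only standing assumption is $\beta,\beta_x\in L^\infty_\loc(Q)$. We take the version of $\beta$ that is locally Lipschitz in $x$ for every $y$, and read $\beta u_x$ as $(\beta u)_x-\beta_xu$.

We say that \eqref{eq} has the {\it Harnack property} if for each open $K\Subset Q$ there is an open $Q'$ with $K\Subset Q'\Subset Q$ such that the following holds. For each $M$ there is $C$ with
\be\label{har}
\sup_Ku\le C\inf_Ku
\ee
whenever $\|\gamma\|_\infty\le M$ and $u\in L^2_\loc(Q')$ is a non-negative distributional solution in $Q'$. Suprema and infima of such functions are essential ones.

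Let $Y_t=y+\sqrt2B_t$, with $B_t$ a Brownian motion in $\R^{N-1}$, and let $\tau_V$ be its exit time from an open set $V\Subset D$ containing $y$. Define
\[
\pi_V(x,y,\eps):=\bbP\Big(\Big|\int_0^t\beta(x,Y_s)\,ds\Big|\le\eps\ \text{ for all }t\le\tau_V\Big).
\]

\begin{theo}\label{T1}
Equation \eqref{eq} has the Harnack property if and only if the following three conditions hold.
\begin{itemize}
\item[{\rm(H1)}] For each $x\in(a,b)$, the function $\beta(x,\cdot)$ takes both signs on sets of positive measure.
\item[{\rm(H2)}] For each $x\in(a,b)$, the only $\phi\in H^1(D)$ with compact support and $\beta(x,\cdot)\phi=0$ a.e.\ is $\phi=0$.
\item[{\rm(H3)}] For each compact $K\subseteq Q$ there is an open $V\Subset D$, with $K\subseteq(a,b)\times V$, such that $\sup_{(x,y)\in K}\pi_V(x,y,\eps)=O(\eps)$ as $\eps\to0$.
\end{itemize}
\end{theo}

{\it Remark.} For $V\Subset V'$ the strong Markov property gives
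\[
\pi_{V'}(x,y,\eps)\le\pi_V(x,y,\eps)\sup_{y'\in\partial V}\pi_{V'}(x,y',2\eps).
\]
Hence (H3) is unchanged if $O(\eps)$ is replaced by $O(\eps^\kappa)$, for any fixed $\kappa>0$.
\smallskip

The conditions take a simpler form in the plane, and for H\"older continuous $\beta$. Let $\omega_V(x,y,\eps)$ be the probability that $|\beta(x,Y_t)|\le\eps$ for all $t\le\tau_V$. This is a harmonic measure of $\partial V$ in a sublevel set of $|\beta(x,\cdot)|$.

\begin{theo}\label{T2}
\begin{itemize}
\item[{\rm(i)}] If $N=2$, then \eqref{eq} has the Harnack property if and only if {\rm(H1)} holds and no $\beta(x,\cdot)$ vanishes a.e.\ on an interval.
\item[{\rm(ii)}] If $\beta\in C^\alpha_\loc(Q)$ for some $\alpha\in(0,1]$, then $\pi_V$ may be replaced by $\omega_V$ in {\rm(H3)}.
\item[{\rm(iii)}] If $N\ge3$ and $\beta\in C^\alpha_\loc(Q)$, then {\rm(H2)} and {\rm(H3)} hold provided that, for each $V\Subset D$ and locally uniformly in $x$,
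\be\label{vol}
\big|\{y\in V:|\beta(x,y)|\le\eps\}\big|=o\big(|\log\eps|^{2-N}\big)\qquad\text{as }\eps\to0.
\ee
\item[{\rm(iv)}] Let $N\ge3$, $D=B_1(0)$, and $y'=(y_1,\dots,y_{N-2})$. The Harnack property fails for $\beta=y_1e^{-1/|y'|}$, so $o$ cannot be replaced by $O$ in \eqref{vol}. For $\beta={\rm sgn}(y_1)\exp(-|y_1|^{-s})$ with $s>0$, it holds if and only if $s<1$. It fails for some $\beta=\beta(y_1)$ that takes both values $\pm1$ and no others.
\end{itemize}
\end{theo}

In particular, for $N\ge3$ and a sign-changing H\"older function $\beta=\beta(y)$, it suffices that $\log|\beta|\in L^{N-2}_\loc(D)$. A slightly stronger condition allows the diffusion to be rough in all variables. Consider
\be\label{eqA}
\dv_y\big(A(x,y)\nabla_yu\big)+\beta(x,y)u_x+\gamma(x,y)u=0,
\ee
where $A$ is bounded and measurable and $A\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. Here solutions are also required to have $\nabla_yu\in L^2_\loc$.

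\begin{theo}\label{T3}
Let $\beta$ be locally Lipschitz in $Q$ and satisfy {\rm(H1)}. Assume that for some $p>\max\{N-2,\frac12\}$ and each $V\Subset D$, the integral $\int_V\big|\log|\beta(x,y)|\big|^p\,dy$ is locally bounded in $x$. Then \eqref{eqA} has the Harnack property, and $C$ depends on $A$ only through $\lambda$ and $\|A\|_\infty$.
\end{theo}

For $N\ge3$, the first example in Theorem \ref{T2}(iv) shows that this is false for every $p<N-2$, even when $A=\Id$.

Hamel and Zlato\v s \cite{HZ} met \eqref{eq} in the study of traveling fronts in strong shear flows. They proved \eqref{har} when $\beta$ is smooth, independent of $x$, changes sign, and vanishes only to finite order, the last requirement being H\"ormander's condition. They asked whether independence of $x$ can be dropped. Under their hypotheses the sets in \eqref{vol} have measure $O(\eps^r)$ for some $r>0$, so their theorem is contained in each of ours. Theorems \ref{T1} and \ref{T3} also answer their question for these equations.

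The closest later result is due to Kogoj and Polidoro \cite{KP}. They prove a Harnack inequality inside propagation sets for general operators with smooth coefficients and no potential, taking hypoellipticity as a hypothesis. This covers $x$-dependent $\beta$ when $\beta$ is smooth, $\gamma=0$, and hypoellipticity is known. Measurable diffusions have been treated for Kolmogorov-type operators in divergence form \cite{ADG,GIMV} and, recently, in non-divergence form \cite{HaZ}. Dietert and Hirsch \cite{DH} obtain supremum bounds and weak Harnack inequalities by comparison with a smooth hypoelliptic operator. Zhu \cite{Zhu} proves local boundedness for $H^1$ transport coefficients whose sublevel sets obey a power bound. Paronetto \cite{Par,Par2} proves Harnack inequalities for equations of mixed type, under doubling conditions on the coefficient and geometric conditions on the interfaces. We know of no earlier necessary and sufficient condition for \eqref{eq}.

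Logarithmic thresholds are familiar in the infinitely degenerate theory. The value $s=1$ in Theorem \ref{T2}(iv) is the one found by Kusuoka and Stroock \cite{KS} for hypoellipticity of $\partial_{y_1}^2+\partial_{y_2}^2+\exp(-2|y_1|^{-s})\partial_x^2$. See \cite{BM,Chr,Mor} for further results on hypoellipticity, and \cite{KRSS} for local boundedness with rough coefficients.

The main step in the proof of Theorem \ref{T1} is a local bound for subsolutions. It rests on the observation that, for {\it every} bounded $\beta$ with bounded $\beta_x$, solutions vanishing on the lateral boundary of a cylinder are bounded away from its ends (Lemma \ref{L2}). We apply this in a sequence of shrinking strips $|x-x_0|<\eps$ and lose a fixed power of $\eps$ in each. Condition (H3) recovers an arbitrarily large power. Integration in $x$ and the use of Dynkin's formula for mollified solutions are taken from \cite{HZ}. The logarithmic estimate in Lemma \ref{L1} adapts Moser's \cite{Mos}, and adjoint problems are used for a similar purpose in \cite{DH}. Theorem \ref{T3} combines De Giorgi's iteration with the idea behind Domar's theorem on subharmonic minorants \cite{Dom}, where the same exponent appears.

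Theorem \ref{T3} gives only a sufficient condition. We have not been able to decide whether (H1)--(H3) characterize the Harnack property for \eqref{eqA} with every measurable $A$.

\section{Proof of Theorem \ref{T1}: sufficiency}\label{S2}

Let $n:=N-1$, and let $\nabla,\dv,\Delta$ act in $y$. The letters $C$ and $c_0$ denote large and small positive constants. Part of this section is needed for Theorem \ref{T3}, so we set
\[
Lu:=\dv(A\nabla u)+\beta u_x
\]
and indicate when $A=\Id$. Let $\tilde L$ be the operator with coefficients $A^T$ and $-\beta$. The adjoint of $L$ is $\tilde L-\beta_x$, and all our hypotheses are the same for $L$ and $\tilde L$. Each argument takes place in a fixed cylinder compactly contained in $Q$. After changing the coefficients outside it, we may assume that they are defined on $\R^N$, with $|\beta|,|\beta_x|\le\Lambda$ and $\Lambda\ge1$.

Differential inequalities are meant in the sense of distributions, for functions with $u,\nabla u\in L^2_\loc$. If $u^\delta$ denotes mollification in $x$ alone, then Friedrichs' commutator lemma, applied for each $y$, gives
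\be\label{fr}
\beta u^\delta_x-(\beta u_x)^\delta\to0\qquad\text{in }L^2_\loc\quad\text{for all }u\in L^2_\loc.
\ee
This has three consequences. First, solutions $u\in L^2_\loc$ of \eqref{eq} have $\nabla u\in L^2_\loc$, because $\Delta u^\delta\in L^2_\loc$ and Caccioppoli's inequality for $u^\delta$ is uniform in $\delta$.

Second, if $Lu\ge f\in L^2_\loc$ and $\Phi$ is convex and non-decreasing with $\Phi''$ bounded, then testing the mollified inequality with $\Phi'(u^\delta)\zeta$, where $\zeta\in C_c^\infty$ and $\zeta\ge0$, yields
\be\label{chain}
L\Phi(u)\ge\Phi'(u)f+\Phi''(u)A\nabla u\cdot\nabla u.
\ee
By approximation, $Lu_+\ge\one_{\{u>0\}}f$. If $u_+\in L^2(I;H^1_0(U))$ and $\Phi=0$ on $(-\infty,0]$, then $\zeta$ need not vanish near $I\times\partial U$. So these inequalities hold in $I\times\R^n$ for the extensions by zero.

Third, let $A=\Id$ and $Lu\ge f\in L^2_\loc$. Mollifying in $x$, and then in $y$ at a much smaller scale, gives smooth functions $u^{(j)}$ with
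\be\label{app}
u^{(j)}\to u,\quad\nabla u^{(j)}\to\nabla u,\quad(Lu^{(j)}-f)_-\to0\qquad\text{in }L^2_\loc.
\ee

We next construct Green operators. Fix an open $U\Subset D$, an open interval $I\subseteq\R$, and $M\ge0$. Put $c:=1+\Lambda+M$, $c^j:=c+j\one_{\R\setminus I}(x)$, and $\cV:=L^2(\R;H^1_0(U))$. Integrating \eqref{chain} for $w_+^2$ gives a maximum principle: if $w_+\in\cV$ and $(c^j-L)w\le0$ in $\R\times U$, then $w\le0$. For $f\in L^2(\R\times U)$, apply the Lax--Milgram theorem to $c^j-L-\delta\partial_x^2$ and let $\delta\to0$. This gives the unique solution $w=G^jf\in\cV$ of $(c^j-L)w=f$, and
\be\label{en}
\|w\|_\cV^2+j\|w\|^2_{L^2((\R\setminus I)\times U)}\le C\int fw.
\ee
The adjoint of $G^j$ is obtained in the same way from $c^j+\beta_x-\tilde L$. For $f\ge0$ the functions $G^jf$ decrease in $j$. Hence $Gf:=\lim_jG^jf$ exists for all $f\in L^2$, strongly in $L^2$ and weakly in $\cV$. It has the following properties, and $G^*$ has the analogous ones.
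\begin{itemize}
\item[(G1)] $G$ preserves positivity and is a contraction in the $L^1$ and $L^\infty$ norms. The function $Gf$ vanishes for $x\notin I$, and $\|Gf\|_\cV^2\le C\int fGf$.
\item[(G2)] $(c-L)Gf=f$ in $I\times U$, and $(c-L)|Gf|\le|f|$ in $\R^N$.
\item[(G3)] If $w\in\cV$ vanishes for $x\notin I$ and $(c-L)w=f$ in $\R\times U$, then $w=Gf$.
\item[(G4)] If $I$ is bounded, $u\ge0$, and $(c-L)u\ge f$ near $\overline{I\times U}$, with $f$ supported in this set, then $u\ge Gf$ in $I\times U$.
\end{itemize}
The first three follow from the maximum principle, duality, \eqref{chain}, and \eqref{en}. For (G4), take a cutoff $\chi(x)$ equal to $1$ near $\overline I$. The maximum principle gives $\chi u\ge G^jf-G^j(\beta\chi'u)$, and the last term tends to $0$ by \eqref{en}.

We first reduce the Harnack property to the following local bound.
\begin{itemize}
\item[(B)] For each open $K\Subset Q$ there is an open $K_1$ with $K\Subset K_1\Subset Q$ such that, for each $M$, we have $\sup_Kv\le C\|v\|_{L^1(K_1)}$ whenever $v\ge0$ and $Lv\ge-Mv$ in $K_1$.
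\end{itemize}

\begin{lem}\label{L1}
If {\rm(H1)} holds and both $L$ and $\tilde L$ satisfy {\rm(B)}, then \eqref{eqA} has the Harnack property.
\end{lem}

\noindent{\bf Proof.}
Given $K\Subset Q$, use (H1) and compactness to choose an interval $J$ and a smooth connected $U$ such that $K\Subset J\times U\Subset Q$ and $\beta(x,\cdot)$ changes sign in $U$ for all $x\in J$. Let $Lw\le Mw$ near $\overline{J\times U}$, with $\inf w>0$. We claim that for some $\ell\in\R$,
\be\label{log}
\|\log w-\ell\|_{L^2(K)}\le C.
\ee

Let $f:=-\log w$, so that $Lf\ge A\nabla f\cdot\nabla f-M$. Put $\phi:={\rm dist}(\cdot,\partial U)$ and $e(x):=\int_U\phi^2|\nabla f|^2dy$. The weighted Poincar\'e inequality \cite{BS,HS} states that $\|f(x,\cdot)-\bar f(x)\|^2_{L^2(U)}\le Ce(x)$, where $\bar f(x)$ is the mean over $U$. Fix $x_0\in J$. Multiplying $\phi$ by suitable smooth positive functions on $\overline U$, we get $\phi_\pm$ such that $m_\pm(x):=\int_U\beta\phi_\pm^2\,dy$ satisfy $\pm m_\pm\ge c_0$ near $x_0$. Set $F_\pm:=m_\pm^{-1}\int_U\beta\phi_\pm^2f\,dy$. Then $\|f-F_\pm\|^2_{L^2(U)}\le Ce$ near $x_0$. Testing with $\phi_\pm^2$ gives
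\[
m_\pm F_\pm'+\int_U\beta_x\phi_\pm^2(F_\pm-f)\,dy\ge c_0e-C,\qquad\text{and so}\qquad\pm F_\pm'\ge c_0e-C.
\]
Thus $g:=F_+-F_-$ satisfies $g'\ge c_0e-C$ and $g^2\le Ce$. The resulting Riccati inequality $g'\ge c_0g^2-C$ survives mollification, and it forces $|g|\le C$ on a smaller interval around $x_0$. Therefore $\int e\,dx\le C$ on that interval. Since $F_+'\ge-C$, $F_-'\le C$, and $|F_+-F_-|\le C$, the oscillation of $F_+$ there is also at most $C$. This proves \eqref{log} near $x_0$, and finitely many overlapping intervals give the claim.

Apply \eqref{log} on the set $K_1$ from (B), and then apply (B) to $v:=1+(\ell-\log w)_+$, which satisfies $Lv\ge-M\ge-Mv$. We get $\inf_K\log w\ge\ell-C$. By Chebyshev's inequality, it follows that
\be\label{exp}
\inf_Ew\le C_\delta\inf_Kw\qquad\text{for all }E\subseteq K\text{ with }|E|\ge\delta.
\ee
Adding a small constant to $w$ extends this to all $w\ge0$ with $Lw\le Mw$ in a fixed cylinder, which depends on $K$ but not on $M$. The same holds for $\tilde L$.

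Now fix $K$ and $K_1$ as in (B). Let $I\times U\Subset Q$ contain the cylinders needed for \eqref{exp} on $K_1$, for both $L$ and $\tilde L$. Let $u\ge0$ solve \eqref{eqA} near $\overline{I\times U}$, with $|\gamma|\le M$. Let $m$ be a median of $u$ on $K_1$, and put $E:=K_1\cap\{u\le m\}$ and $w:=G^*\one_E$. Testing the equation for $w$ with a fixed cutoff equal to $1$ on $K_1$, and using (G1), gives
\[
|K_1|^2/4\le|E|^2\le C\|w\|_\cV^2\le C\int_Ew.
\]
Since $w\le1$, we have $w\ge c_0$ on a subset of $K_1$ of measure at least $c_0$. As $\tilde Lw\le(c+\Lambda)w$ in $I\times U$, \eqref{exp} yields $w\ge c_0$ on $K_1$. Next, $(c-L)u=(c+\gamma)u\ge u$, so $u\ge G(u\one_{K_1})$ by (G4). Therefore
\[
m|K_1|\ge\int_Eu\ge\int_{K_1}uw\ge c_0\int_{K_1}u.
\]
By (B), and by \eqref{exp} for the set $K_1\cap\{u\ge m\}$, we conclude that $\sup_Ku\le Cm\le C\inf_{K_1}u$.
\hfill$\Box$
\medskip

The next estimate needs no non-degeneracy of $\beta$. Let $\nu:=2+n/2$.

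\begin{lem}\label{L2}
If $d\le1$ and $f\in L^2\cap L^1$ vanishes for $|x-x_1|<d$, then $|Gf|\le Cd^{-\nu}\|f\|_1$ for $|x-x_1|<d/2$. The constant does not depend on $I$ or $x_1$.
\end{lem}

\noindent{\bf Proof.}
We may assume $f\ge0$. Let $w:=Gf$ and $\Sigma_s:=\{|x-x_1|<s\}\times U$. By (G2) and \eqref{chain}, each $v=(w-h)_+$ with $h\ge0$ satisfies
\be\label{cac}
\int\chi|\nabla v|^2\le C\int|\chi'|v^2
\ee
for all Lipschitz $\chi(x)\ge0$ supported in $[x_1-d,x_1+d]$. Put $\cE(h,s):=\int_{\Sigma_s}|\nabla(w-h)_+|^2$. Let $h<h'$ and $s<s'\le d$, and set
\[
m:=|\{w>h'\}\cap\Sigma_{s'}|\le C(h'-h)^{-2}\cE(h,s').
\]
The points $x$ at which $|\{w(x,\cdot)>h'\}|\le2m/(s'-s)$ fill at least half of each of the two intervals $s<|x-x_1|<s'$. So we can choose $\chi$ equal to $1$ on $\Sigma_s$ and to $0$ outside $\Sigma_{s'}$, with $|\chi'|\le2/(s'-s)$ and with $\chi'\ne0$ only at such points. On these slices we use the Faber--Krahn inequality $\int v^2dy\le C|\{v\neq0\}|^{2/n}\int|\nabla v|^2dy$. Then \eqref{cac} gives
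\[
\cE(h',s)\le C(s'-s)^{-1-2/n}(h'-h)^{-4/n}\,\cE(h,s')^{1+2/n}.
\]
De Giorgi's iteration yields $\sup_{\Sigma_s}w^2\le C(s'-s)^{-1-n/2}\cE(0,s')$. With \eqref{cac} for $h=0$ this gives $\sup_{\Sigma_s}w^2\le C(s'-s)^{-\nu}\int_{\Sigma_{s'}}w^2$. Hence, for $s<s'<d$,
\[
\sup_{\Sigma_s}w\le\tfrac12\sup_{\Sigma_{s'}}w+C(s'-s)^{-\nu}\|w\|_1.
\]
The usual iteration in $s$ and the bound $\|w\|_1\le\|f\|_1$ finish the proof.
\hfill$\Box$
\medskip

For the rest of this section, $A=\Id$. Conditions (H2) and (H3) enter only through the following lemma, whose proof we postpone.

\begin{lem}\label{L3}
Assume {\rm(H2)} and fix $J\Subset(a,b)$. Let $x_0\in J$, and let $v\ge0$ vanish for $|x-x_0|>\eps$.
\begin{itemize}
\item[{\rm(i)}] If $v\in\cV$ is bounded and $Lv\ge-1$ in $\R^N$, then $\sup v=o(1)$ as $\eps\to0$, uniformly in $v$ and $x_0$.
\item[{\rm(ii)}] Assume also {\rm(H3)}. For each open $W_0\Subset D$ and $\kappa>0$ there is an open $W$ with $W_0\Subset W\Subset D$ such that the following holds for each $M$ and all small $\eps$, uniformly in $x_0$. If $(L+M)v\ge0$ in $\R\times W$, then
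\[
\|v\|_{L^q(\R\times W_0)}\le C\eps^\kappa\|v\|_{L^q(\R\times W)}\qquad\text{for }q=1\text{ and }q=\infty.
\]
\end{itemize}
\end{lem}

We now prove (B) for $K=J\times W_0$. Take $\kappa:=\nu+3$. Let $W_1$ be given by Lemma \ref{L3}(ii) for $W_0$, and let $W_2$ be given by it for $W_1$. Choose $U$ with $W_2\Subset U\Subset D$, and $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on $W_2$. Let $K_1\Subset Q$ be a neighborhood of $\overline{J\times U}$. None of these sets depends on $M$.

Fix $M$ and $x_0\in J$. Let $\eps_k:=2^{-k}\eps_0$ and $I_k:=(x_0-\eps_k,x_0+\eps_k)$, with $\eps_0$ small and independent of $x_0$. Consider $G$ for $I=I_k$. Lemma \ref{L3}(i), applied to $G\one_{I\times U}$ and $G^*\one_{I\times U}$, shows that $S:=(c+M)G$ has norm at most $\frac12$ on $L^\infty$ and $L^1$, and hence on $L^2$. Define $\cG_k:=\sum_{i\ge0}S^iG$. Then $w=\cG_kf$ is the unique solution of $w=G(f+(c+M)w)$. So $\cG_k$ preserves positivity, is bounded on $L^1$ and $L^2$ uniformly in $k$, and satisfies (G2) and (G3) with $-(L+M)$ in place of $c-L$. Moreover,
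\be\label{off}
\text{if $f=0$ for $|x-x_0|<d$, then }\ |\cG_kf|\le Cd^{-\nu}\|f\|_1\ \text{ for }|x-x_0|<d/2.
\ee
Indeed, fix $i\ge1$. For $0\le l\le i$, let $P_l$ be the indicator of $\{|x-x_0|<d(1-\frac l{2i})\}$, and put $g_l:=P_lS^lf$. Then $g_0=0$ and $g_{l+1}=P_{l+1}Sg_l+P_{l+1}S(1-P_l)S^lf$. Lemma \ref{L2} gives
\[
\|g_{l+1}\|_\infty\le\tfrac12\|g_l\|_\infty+C(i/d)^\nu2^{-l}\|f\|_1.
\]
Thus $\|g_i\|_\infty\le Ci^{\nu+1}2^{-i}d^{-\nu}\|f\|_1$, and summing over $i$ proves \eqref{off}.

Let $v\ge0$ satisfy $(L+M)v\ge0$ in $K_1$, with $\|v\|_{L^1(K_1)}=1$. Choose $\chi_k\in C_c^\infty(I_k)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $I_{k+1}$, and $|\chi_k'|\le C/\eps_k$. Set
\[
F:=-2\nabla\psi\cdot\nabla v-v\Delta\psi,\qquad u_k:=\cG_k(\chi_kF).
\]
If $v$ is smooth, then (G3) gives
\[
u_k=\chi_k\psi v+\cG_k\big(\chi_k\psi(L+M)v\big)+\cG_k(\beta\chi_k'\psi v),
\]
and integration by parts gives $\int\chi_k\psi(L+M)v\le C\eps_k^{-1}\|v\|_{L^1(I_0\times U)}$. Applying these relations to the approximations \eqref{app} and passing to the limit, we obtain
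\be\label{uk}
\|u_k\|_1\le C\eps_k^{-1}\qquad\text{and}\qquad\chi_0\psi v\le u_0-\cG_0(\beta\chi_0'\psi v).
\ee
Since $F=0$ for $y\in W_2$, we have $(L+M)|u_k|\ge0$ in $\R\times W_2$. Lemma \ref{L3}(ii) with $q=1$ gives
\be\label{uk2}
\|u_k\|_{L^1(\R\times W_1)}\le C\eps_k^{\kappa-1}.
\ee

Next consider $w_k:=\chi_{k+1}u_k-u_{k+1}$. By (G3), $w_k=-\cG_{k+1}(\beta\chi_{k+1}'u_k)$, and this source vanishes for $x\in I_{k+2}$. So $(L+M)|w_k|\ge0$ in $I_{k+2}\times U$, and \eqref{off} and \eqref{uk} give
\[
|w_k|\le C\eps_k^{-\nu-2}\qquad\text{on }I_{k+3}\times U.
\]
To improve this on $W_0$, let
\[
\tilde w_k:=\cG_{k+3}\big(|\beta\chi_{k+3}'w_k|\one_{W_1}(y)\big),\qquad z_k:=\big(\chi_{k+3}|w_k|-\tilde w_k\big)_+.
\]
By \eqref{uk2}, the source defining $\tilde w_k$ has $L^1$ norm at most $C\eps_k^{\kappa-2}$. Hence $\tilde w_k\le C\eps_k^{\kappa-\nu-2}$ on $I_{k+5}\times U$, by \eqref{off}. The function $z_k$ satisfies $(L+M)z_k\ge0$ in $I_{k+3}\times W_1$. It vanishes outside the support of $\chi_{k+3}$, so the inequality holds in $\R\times W_1$. Lemma \ref{L3}(ii) with $q=\infty$ gives $z_k\le C\eps_k^{\kappa-\nu-2}$ on $\R\times W_0$. As $\kappa=\nu+3$, we have shown that
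\[
|w_k|\le C\eps_k\qquad\text{on }I_{k+5}\times W_0.
\]

On $I_{k+4}\times W_0$ we have $u_0=u_k+\sum_{i<k}w_i$. Also, $\cG_0(\beta\chi_0'\psi v)$ is bounded there by \eqref{off}. So \eqref{uk} gives $v\le C_1+|u_k|$ on this set, with $C_1$ independent of $k$, $x_0$, and $v$. By \eqref{uk2},
\[
\frac1{|I_{k+4}|}\int_{I_{k+4}\times W_0}(v-C_1)_+\le C\eps_k^{\kappa-2}\to0.
\]
This holds for every $x_0\in J$, so Lebesgue's differentiation theorem gives $v\le C_1$ a.e.\ in $J\times W_0$. Thus $L$, and likewise $\tilde L$, satisfies (B). By Lemma \ref{L1}, sufficiency in Theorem \ref{T1} is reduced to Lemma \ref{L3}.
\medskip

\noindent{\bf Proof of Lemma \ref{L3}.}
Let $Z_t=(X_t,Y_t)$, where $X_t'=\beta(X_t,Y_t)$ and $X_0=x$. For a fixed Brownian path, the map $x\mapsto X_t$ is an increasing bijection whose inverse has Lipschitz constant at most $e^{\Lambda t}$. Fix $V\Subset W\Subset D$ and write $\tau=\tau_V$. Suppose $(L+\mu)v\ge f\in L^2_\loc$ in $\R\times W$, with $\mu\in\R$. Let $\eta\le\tau\wedge T$ be a stopping time, where $T<\infty$. Dynkin's formula for the approximations \eqref{app} gives, for $y\in V$,
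\be\label{dyn}
v^{(j)}(x,y)\le\bbE\big[e^{\mu\eta}v^{(j)}(Z_\eta)\big]-\bbE\int_0^\eta e^{\mu t}f(Z_t)\,dt+R_j(x,y).
\ee
Here $R_j\to0$ in $L^1$ on bounded sets, because $\int\bbE g(Z_t)\,dxdy\le e^{\Lambda t}\|g\|_1$ for $g\ge0$.

Put $\beta_0:=\beta(x_0,\cdot)$ and $\Xi_t:=\int_0^t\beta_0(Y_s)\,ds$. We claim that for each $t>0$,
\be\label{theta}
\theta(t,\eps):=\sup_{x_0\in J,\ y\in V}\bbP\Big(\tau>t,\ \max_{s\le t}|\Xi_s|\le\eps\Big)\to0\qquad\text{as }\eps\to0.
\ee
We may assume that $V$ is smooth. Fix $x_0\in\overline J$, and let $\phi_j\in H^1_0(V)$ solve $(j|\beta_0|-\Delta)\phi_j=1$. The energy identity shows that the $\phi_j$ decrease to some $\phi\in H^1_0(V)$ with $\beta_0\phi=0$. By (H2), $\phi=0$. If $\Xi=0$ on $[0,t]$, then $\beta_0(Y_s)=0$ for a.e.\ $s\le t$. The Feynman--Kac formula therefore gives $\phi_j(y)\ge t\,\bbP(\tau>t,\ \Xi=0\text{ on }[0,t])$. So the probability in \eqref{theta} tends to $0$ for a.e.\ $y$. By the Markov property at time $t/2$, its supremum over $y$ is at most $Ct^{-n/2}$ times the integral over $V$ of the same probability with $(t/2,2\eps)$ in place of $(t,\eps)$. This proves the claim for fixed $x_0$. Moving $x_0$ by $\eps$ changes $\Xi_s$ by at most $\Lambda s\eps$, so compactness of $\overline J$ gives \eqref{theta}.

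Let $\eps':=(4+2\Lambda)\eps$ and $\sigma:=\inf\{t:|\Xi_t-\Xi_{\lfloor t\rfloor}|>\eps'\}$. This time depends only on the Brownian path. For every $x$, the exit time $\eta_0$ of $X$ from $(x_0-2\eps,x_0+2\eps)$ satisfies $\eta_0\le\sigma$. We have $\bbP(\sigma\wedge\tau>t)\le\theta(t,\eps')$ for $t\le1$. By the Markov property, $\bbP(\sigma\wedge\tau>i)\le\theta(1,\eps')^i$ for integers $i\ge1$. Hence, for every $\mu>0$,
\be\label{mom}
\bbE e^{\mu(\sigma\wedge\tau)}\to1\qquad\text{as }\eps\to0,\text{ uniformly in }x_0\text{ and }y.
\ee
We use \eqref{dyn} with $\eta=\eta_0\wedge\tau\wedge T$, noting that $v^{(j)}(Z_{\eta_0})=0$ for large $j$.

For (i), take $V\Supset U$, $\mu=0$, and $f=-1$. Letting $j\to\infty$ and then $T\to\infty$ gives $v\le\bbE[\sigma\wedge\tau]$, and \eqref{mom} applies.

For (ii), use (H3) and the remark after Theorem \ref{T1} to choose $V\Supset W_0$ with $\pi_V=O(\eps^{4\kappa})$ on $J\times W_0$. Then take any $W$ with $V\Subset W\Subset D$. If $\sigma\ge\tau$, then $|\Xi_t|\le(1+\tau)\eps'$ for all $t\le\tau$. So for $y\in W_0$,
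\[
\bbP(\sigma\ge\tau)\le\pi_V(x_0,y,\sqrt\eps)+\bbP\big(\sigma\wedge\tau>\sqrt\eps/\eps'-1\big)\le C\eps^{2\kappa}.
\]
By \eqref{mom} and the Cauchy--Schwarz inequality,
\be\label{small}
\lim_{T\to\infty}\bbE\big[e^{(M+\Lambda)(\tau\wedge T)};\ \sigma\ge\tau\wedge T\big]=\bbE\big[e^{(M+\Lambda)\tau};\ \sigma\ge\tau\big]\le C\eps^\kappa.
\ee
Now \eqref{dyn} gives
\[
v^{(j)}(x,y)\le\bbE\big[e^{M(\tau\wedge T)}v^{(j)}(Z_{\tau\wedge T});\ \sigma\ge\tau\wedge T\big]+R_j(x,y),
\]
which proves the case $q=\infty$. For $q=1$, put $\rho(y):=\int_\R v(x,y)\,dx$. Then $\Delta\rho\ge-(M+\Lambda)\rho$ in $W$, so $\rho\le C\|v\|_{L^1(\R\times W)}$ near $\overline V$. Integrate the last display in $x$, changing variables by $x\mapsto X_{\tau\wedge T}$ for each Brownian path. Then integrate over $y\in W_0$, let $j\to\infty$, and use \eqref{small}.
\hfill$\Box$

\section{Proof of Theorem \ref{T1}: necessity}

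Assume the Harnack property. In each of the three arguments below we choose a cylinder $K$, take the corresponding $Q'$, and fix an interval $J$ and smooth open sets such that
\[
Q'\Subset J\times U'\Subset Q,\qquad U'\Subset V\Subset U\Subset D.
\]
We use the operator $G$ with $I=\R$ and $c=1+\Lambda$. If $f\ge0$ vanishes for $y\in U'$, then $u=Gf$ is a non-negative solution of \eqref{eq} in $Q'$ with $\gamma=-c$. Applying \eqref{dyn} to $-u$ gives
\be\label{low}
u(x,y)\ge\bbE\int_0^{\tau_V}e^{-ct}f(Z_t)\,dt\qquad\text{a.e.\ in }\R\times V.
\ee

Suppose (H1) fails. After a reflection in $x$, we have $\beta(x_0,\cdot)\ge0$ a.e.\ for some $x_0$. Let $K$ be a cylinder meeting $\{x=x_0\}$, and let $f:=\one_{(x_0-1,x_0)}(x)\one_{U\setminus U'}(y)$. The process $Y$ can reach $V\setminus\overline{U'}$ in an arbitrarily short time, so \eqref{low} shows that $u>0$ a.e.\ in $(x_0-1,x_0)\times U'$. On the other hand, let $\chi:=\min\{(x-x_0)_+/\delta,1\}$. Since $\beta\ge-\Lambda|x-x_0|$,
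\[
(c-L)(\chi u)=-\beta\chi'u\le\Lambda u\one_{(x_0,x_0+\delta)}(x)\to0\qquad\text{in }L^2\text{ as }\delta\to0.
\]
By the maximum principle, $u=0$ for $x>x_0$. This contradicts \eqref{har}.

Suppose (H2) fails at $x_0$. Then $H:=\{\phi\in H^1_0(U_0):\beta(x_0,\cdot)\phi=0\}$ is a non-zero closed subspace for some $U_0\Subset D$. Let $\varphi\ge0$ minimize $\int|\nabla\phi|^2/\int\phi^2$ over $H$, with minimum $\mu$. For smooth $\zeta\ge0$ we have $\zeta\min\{\varphi/\delta,1\}\in H$. Using this test function and letting $\delta\to0$ gives $-\Delta\varphi\le\mu\varphi$ in $\R^n$. Let $K\supseteq\{x_0\}\times\overline{U_0}$, and set
\[
f(x,y):=\frac{\varphi(y)}{1+\eps^{-2}(x-x_0)^2}.
\]
Where $f>0$ we have $|\beta|\le\Lambda|x-x_0|$, so $|\beta f_x|\le2\Lambda f$. Hence $(c-L)f\le mf$ with $m:=c+\mu+2\Lambda$. The maximum principle gives $u:=Gf\ge f/m$. Therefore $u$ solves \eqref{eq} with $\gamma=f/u-c$ (where $0/0:=0$), and $|\gamma|\le m$ for all $\eps$. But $\sup_Ku\ge\sup\varphi/m$, while $\inf_Ku\le\|f\|_1/|K|\le C\eps$. This contradicts \eqref{har} for small $\eps$.

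Finally we prove (H3). Since (H2) holds, we may use \eqref{theta}. Let $K=J_0\times W_0$ be a neighborhood of the given compact set, let $x_0\in J_0$, and put
\[
f:=\one_{\{|x-x_0|<\sqrt\eps\}}\one_{U\setminus U'}(y),\qquad T:=|\log\eps|/(8c).
\]
By \eqref{har}, $u=Gf$ satisfies $\sup_Ku\le C\|f\|_1\le C\sqrt\eps$. Start $Z$ at $(x,y)\in K$ with $|x-x_0|<\eps$, and consider the event that $\max_{t\le\tau_V}|\Xi_t|\le\eps$. The part of this event on which $\tau_V>T$ has probability at most $\theta(1,2\eps)^{\lfloor T\rfloor}=O(\eps)$. On the remaining part, Gronwall's inequality gives $|X_t-x_0|\le2\eps e^{\Lambda T}<\sqrt\eps$ for $t\le\tau_V$, if $\eps$ is small. Moreover, except with probability $O(\exp(-c_0\eps^{-1/8}))$, the path spends time at least $\eps^{1/8}$ in $V\setminus U'$ before $\tau_V$. So \eqref{low} yields
\[
C\sqrt\eps\ge e^{-cT}\eps^{1/8}\big(\pi_V(x_0,y,\eps)-C\eps\big).
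\]
Thus $\pi_V(x_0,y,\eps)\le C\eps^{1/4}$ for a.e.\ $y\in W_0$, uniformly in $x_0\in J_0$. By the strong Markov property, $\pi_V(x_0,y,\eps)$ is at most the mean of $\pi_V(x_0,\cdot,2\eps)$ over any small ball centered at $y$. So the bound holds for every $y\in W_0$, and the remark after Theorem \ref{T1} gives (H3).
\hfill$\Box$

\section{Proof of Theorem \ref{T2}}

(i) Functions in $H^1(\R)$ are continuous, so (H2) says that no $\beta(x,\cdot)$ vanishes a.e.\ on an interval. We show that this implies (H3). Given $K$, let $V\Subset D$ be an interval containing the projection of $K$, and let $V_\pm\Subset V$ be open intervals on the two sides of that projection. Fix $x_0$, and let $\tau^r$ be the exit time of $Y$ from $(y-r,y+r)$. The law of $\tau^r/r^2$ does not depend on $r$. At each Lebesgue point $y$ of $\beta_0=\beta(x_0,\cdot)$,
\[
\bbE\int_0^{\tau^r}|\beta_0(Y_s)-\beta_0(y)|\,ds\le Cr\int_{y-r}^{y+r}|\beta_0-\beta_0(y)|=o(r^2).
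\]
Hence there are $\delta>0$ and sets $E_\pm\subseteq V_\pm$ of positive measure such that
\[
\bbP\Big(\Big|\int_0^{\tau^r}\beta(x,Y_s)\,ds\Big|>\delta r^2\Big)\ge\frac12\qquad\text{for }y\in E_\pm,\ r<\delta,\ |x-x_0|<\delta.
\]
Take $r=(2\eps/\delta)^{1/2}$. Each of $E_\pm$ contains at least $c_0/r$ points at mutual distances greater than $2r$. Before $\tau_V$, a path starting between $V_-$ and $V_+$ visits in order all these points in $E_+$ or all of them in $E_-$. The strong Markov property gives $\pi_V\le2^{1-c_0/r}$ for $|x-x_0|<\delta$. Compactness in $x_0$ yields (H3).

(ii) In one direction it suffices to note that
\be\label{om}
\omega_V(x,y,\eps)\le\pi_V(x,y,\sqrt\eps)+\bbP(\tau_V>\eps^{-1/2}).
\ee
Conversely, let $V\Subset V'$, and stop $Y$ when first $|\beta(x,Y_t)|\ge\eps$. Suppose this happens by time $\tau_V$. Except with probability $O(\exp(-c_0\eps^{-1/\alpha}))$, the path then stays for time $\eps^{3/\alpha}$ in a ball of radius $c_0\eps^{1/\alpha}$. On this ball $\beta(x,\cdot)$ has one sign and modulus at least $\eps/2$. Hence
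\[
\pi_{V'}\big(x,y,\eps^{1+3/\alpha}/5\big)\le\omega_V(x,y,\eps)+O(\eps).
\]
The remark after Theorem \ref{T1} completes both directions.

(iii) Condition (H2) holds because the zero set of each $\beta(x,\cdot)$ is null. Let $E$ be the set in \eqref{vol}. If $E$ occupies at most half of a ball in $V$, then it occupies at most half of some concentric sphere. So a path starting at the center visits the complement of $E$ before leaving the ball with probability at least $\frac12$.

Now let $B_r(y)\subseteq V$, and divide this ball into $m$ concentric shells of equal width. If $|E|\le c_0r^nm^{1-n}$, then at least $m/2$ shells meet $E$ in measure at most $2c_0(r/m)^n$. For small $c_0$, the previous observation applies to each ball of radius $r/(2m)$ centered on the middle sphere of such a shell. Hence $\omega_V\le2^{-m/2}$. By \eqref{vol} we can take $m\ge2|\log_2\eps|$ for small $\eps$, and (ii) gives (H3).

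(iv) All these coefficients satisfy (H1) and (H2). Start $Y$ at $0$, and let $w>0$ be small. The last coordinate exceeds $1$ at time $w$ with probability at least $e^{-C/w}$. Independently, the other coordinates stay in $\{|y'|<w\}$ until time $w$ with probability at least $e^{-C/w}$. So
\be\label{tube}
\bbP\big(\tau_V\le1\text{ and }|Y_t'|<w\text{ for all }t\le\tau_V\big)\ge e^{-C/w},
\ee
with $C$ independent of $V\Subset D$. For $\beta=y_1e^{-1/|y'|}$, and for the second example with $s\ge1$, taking $w=|\log\eps|^{-1}$ gives $\omega_V(x,0,\eps)\ge\eps^C$ for every $V$. By \eqref{om} and the remark after Theorem \ref{T1}, (H3) fails. In the first example the set in \eqref{vol} lies in $\{|y'|\le2|\log\eps|^{-1}\}\cup\{|y_1|\le\sqrt\eps\}$, so its measure is $O(|\log\eps|^{2-N})$.

In the second example with $s<1$, the sublevel set is a slab, which occupies at most half of every ball of radius $C|\log\eps|^{-1/s}$. The argument in (iii) gives $\omega_V\le\exp(-c_0|\log\eps|^{1/s})$, so (H3) holds.

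For the last example, take $\beta=\Psi''(y_1)$, where $\Psi(0)=0$ and $\Psi'$ is a sawtooth function with slopes $\pm1$ and $|\Psi'(y_1)|\le e^{-1/|y_1|}$. By It\^o's formula,
\[
\Xi_t=\Psi(Y^1_t)-\sqrt2\int_0^t\Psi'(Y^1_s)\,dB^1_s.
\]
For $|y_1|\le w:=(2|\log\eps|)^{-1}$ we have $|\Psi|,|\Psi'|\le\eps^2$. So \eqref{tube} and the exponential martingale inequality give $\pi_V(x,0,\eps)\ge\eps^C-2e^{-c_0/\eps^2}$ for every $V$. Again (H3) fails.
\hfill$\Box$

\section{Proof of Theorem \ref{T3}}

By Lemma \ref{L1}, it suffices to prove (B). We work in a fixed compact subset of $Q$, on which $\Lambda\ge1$ bounds $|\beta|$ and the Lipschitz constant of $\beta$. Let $v\ge0$ satisfy $Lv\ge-Mv$. Fix a point $(x_0,y_0)$ and a small $r>0$, and write $B_s:=B_s(y_0)$. For $k\ge k_0$, with $k_0$ large, put
\[
\eps_k:=4^{-k},\quad I_k:=(x_0-\eps_k,x_0+\eps_k),\quad E_k:=\{y\in B_r:|\beta(x_0,y)|\le5\Lambda\eps_k\}.
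\]
On $E_k$ we have $\big|\log|\beta(x_0,\cdot)|\big|\ge k$, so $|E_k|\le Ck^{-p}$.

Let $\delta>0$ be small. Define $r_{k_0}:=r$ and $r_{k+1}:=r_k-\rho_k$, where $\rho_k$ is the least $\rho\ge k^{-2}$ such that $|E_k\cap(B_{r_k}\setminus B_{r_k-\rho})|\le\delta\rho^n$. (Balls of non-positive radius are empty.) Either $\rho_k=k^{-2}$ or equality holds. The shells $S_k:=B_{r_k}\setminus B_{r_{k+1}}$ are disjoint, so $\sum_kk^p|E_k\cap S_k|\le C$. Since $p>n-1$, H\"older's inequality gives
\[
\sum_{k\ge k_0}\rho_k\le\sum_{k\ge k_0}\Big(k^{-2}+\delta^{-1/n}|E_k\cap S_k|^{1/n}\Big)\le Ck_0^{-1}+C\delta^{-1/n}k_0^{-(p-n+1)/n}.
\]
Once $\delta$ is fixed, we can thus take $k_0=\lceil Cr^{-s}\rceil$, with $s=s(n,p)$, so that $r_k\ge r/2$ and $|E_k|\le\frac12|B_{r/2}|$ for all $k\ge k_0$.

Our assumption on $p$ implies $p>n/2$, so we can fix $q\in(1,2p/n)$. Let $\nu_1:=(n+3)/2$, $h_{k_0}:=0$, and
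\[
v_k:=(v-h_k)_+,\qquad\cE_k:=\int_{I_k\times B_{r_k}}\big(v_k^2+|\nabla v_k|^2\big),
\]
\[
H:=\eps_{k_0}^{-\nu_1-1}\cE_{k_0}^{1/2},\qquad d_k:=Hk^{-q},\qquad h_{k+1}:=h_k+2d_k.
\]
Then $h_k\le CH$ and $Lv_k\ge-M(v_k+h_k)$. We may assume $H>0$, and we prove by induction that
\be\label{ind}
\cE_k^{1/2}\le\eps_k^{\nu_1+1}H.
\ee

Assume \eqref{ind} for $k$. Let $|x-x_0|<\eps_k/2$ and $y\in B_{r_k-\eps_k}\setminus E_k$. Then $\beta_1:=|\beta(x,y)|\ge4\Lambda\eps_k$. The cylinder centered at $(x,y)$ with half-length $\beta_1\eps_k^2$ and radius $\eps_k$ lies in $I_k\times B_{r_k}$. On it, $\beta$ has one sign and $\frac12\le|\beta|/\beta_1\le2$. Rescale this cylinder to unit size and divide the inequality for $v_k$ by the Lipschitz function $|\beta|/\beta_1$. We obtain a uniformly parabolic inequality in divergence form, with $\pm x$ as time and with bounded lower order coefficients. A non-negative subsolution of such an equation is bounded in the interior by a constant times the sum of its $L^2$ norm and the supremum of the source \cite[Chapter VI]{Lie}. Hence, near $(x,y)$,
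\[
v_k\le C\eps_k^{-\nu_1}\cE_k^{1/2}+C\eps_k^2h_k\le C\eps_kH\le d_k.
\]
Note that $\eps_k\le\rho_k/6$. So for a.e.\ $x$ with $|x-x_0|<\eps_k/2$, the function $w:=(v_k-d_k)_+$ vanishes on $B'\setminus E_k$, where $B':=B_{r_k-\rho_k/6}$.

We use on each such slice the relative Faber--Krahn inequality. It states that if $B$ is a ball and $m:=|B\cap\{w\ne0\}|\le\frac12|B|$, then $\int_Bw^2\le C_nm^{2/n}\int_B|\nabla w|^2$. Let $\eta(y)$ be a cutoff which drops from $1$ to $0$ across the middle third of $S_k$, with $|\nabla\eta|\le C/\rho_k$. Cover this middle third, with bounded overlap, by balls of radius $\rho_k/6$ centered in it. They lie in $S_k\cap B'$, so each meets $E_k$ in measure at most $\delta\rho_k^n$. Applying the inequality to these balls and to $B'$ gives
\be\label{fk}
\int|\nabla\eta|^2w^2\,dy\le C\delta^{2/n}\int_{B_{r_k}}|\nabla v_k|^2dy,\qquad\int_{B'}w^2\,dy\le Ck^{-2p/n}\int_{B_{r_k}}|\nabla v_k|^2dy.
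\ee

Let $\chi(x)$ be a cutoff equal to $1$ on $I_{k+1}$ and to $0$ for $|x-x_0|\ge\eps_k/2$, with $|\chi'|\le C/\eps_k$. Test \eqref{chain} for $v_{k+1}^2$ with $\chi\eta^2$. At points of the support where $v_{k+1}>0$, we have $y\in E_k$, so $|\beta\chi'|\le C$. At these points also $w\ge d_k$ and $w\ge v_{k+1}$, so $h_{k+1}v_{k+1}\le Ck^qw^2$. With \eqref{fk}, this gives
\[
\cE_{k+1}\le C\int_{\{|x-x_0|<\eps_k/2\}\times B'}\big(|\nabla\eta|^2+k^q\big)w^2\le C\big(\delta^{2/n}+k^{q-2p/n}\big)\cE_k.
\]
Choosing first $\delta$ small and then $k_0$ large makes the last factor at most $4^{-2\nu_1-2}$. This proves \eqref{ind}.

It follows that $\eps_k^{-1}\int_{I_k\times B_{r/2}}(v-CH)_+^2\to0$. Caccioppoli's inequality and the choice of $k_0$ give
\[
H\le\exp(Cr^{-s})\|v\|_{L^2((x_0-r,x_0+r)\times B_{2r})}.
\]
These bounds are uniform in $(x_0,y_0)$. Lebesgue's differentiation theorem in $x$ therefore shows that
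\[
\sup_{K'}v\le\exp(Cr^{-s})\|v\|_{L^2(K'')}
\]
whenever $K''$ contains the $3r$-neighborhood of $K'$.

Finally, let $K\Subset K_1\Subset Q$. Take increasing sets $K^1=K,K^2,\dots$, all contained in one compact subset of $K_1$, such that $K^{i+1}$ contains the $c_0i^{-2}$-neighborhood of $K^i$. The numbers $m_i:=\sup_{K^i}v$ are bounded, and
\[
m_i\le\exp(Ci^{2s})\,m_{i+1}^{1/2}\,\|v\|_{L^1(K_1)}^{1/2}.
\]
Since $\sum_i2^{-i}i^{2s}<\infty$, iteration gives $m_1\le C\|v\|_{L^1(K_1)}$. This is (B) for $L$, and the same proof applies to $\tilde L$. All constants, here and in Lemma \ref{L1}, depend on $A$ only through $\lambda$ and $\|A\|_\infty$.
\hfill$\Box$

\end{document}
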